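\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fdem}{\hfill$\Box$\par\medskip}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf STABLE LAST PASSAGE LAWS}
\medskip
\centerline{\bf AND ARBITRARY PRODUCTS OF NONNEGATIVE RANDOM MATRICES}
\bigskip

{\bf Summary}

Let $X^{(n)}=X_n\cdots X_1$ be a product of independent identically distributed nonnegative $q\times q$ matrices. Hennion and Herv\'e obtained stable limits for the logarithms of its norm, entries and spectral radius when the factors have no zero row or column and some product is strictly positive. We remove both assumptions, and require only that the products do not vanish. The limits for the norm and the entries are then last passage values of a stable L\'evy process over a finite ordered set. The limit for the spectral radius is a maximum of averages over the cycles of a permutation. We also replace the hypothesis of Hennion and Herv\'e on small rows by a condition which is necessary and sufficient for these limits. In their setting it bears on a product of $2^q-1$ factors.

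\sect{I. STATEMENT OF THE RESULTS}

Let $(X_n)_{n\ge1}$ be independent identically distributed (i.i.d.) $q\times q$ matrices with nonnegative entries. Set $X^{(n)}=X_n\cdots X_1$, and let $\Lambda_n$ be its spectral radius. We write $g(i,j)$ for the entries of a nonnegative matrix $g$, and $\nn g$ for their sum. Our only standing assumption is
$$\P[X^{(n)}=0]=0\quad\mbox{for all }n\ge1 .$$
If it fails, then almost surely (a.s.) $X^{(n)}=0$ for all large $n$.

Hennion and Herv\'e \cite{HH} suppose that $X_1$ is {\it allowable}, i.e.\ has no zero row or column, and that

$(\cC)$\quad with positive probability, some $X^{(n)}$ has only strictly positive entries.

Let $N_k=\nn{X_k}$, and let $V_1$ be the smallest row sum of $X_1$. Their tail hypotheses are, as $u\to+\infty$,
\begin{gather}
\frac{u^\alpha}{L(u)}\,\P[N_1>e^u]\to c_+,\qquad \frac{u^\alpha}{L(u)}\,\P[N_1\le e^{-u}]\to c_-,\qquad c_++c_->0,\label{hh1}\\
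\P[V_1\le e^{-u}]=O\bigl(L(u)u^{-\alpha}\bigr).\label{hh2}
\end{gather}
Here $0<\alpha\le2$, and $L$ is slowly varying and is unbounded if $\alpha=2$. They conclude that the logarithms of the norm, of the entries and of $\Lambda_n$ have a common stable limit. We shall find the limits without $(\cC)$, allowability or irreducibility. They are described by a few objects attached to the zeros of the matrices.

\head{Lanes.} The {\it pattern} $[g]$ of $g$ is obtained by replacing its positive entries by $1$. Patterns are multiplied by the rule $p\circ p'=[pp']$. The patterns taken by $X_1$ with positive probability generate a finite semigroup $\Gamma$, and $0\notin\Gamma$. Let $\cK$ be its minimal ideal, fix an idempotent $J\in\cK$, and set
$$\cA=\Gamma\circ J,\qquad \cB=J\circ\Gamma,\qquad G=J\circ\Gamma\circ J .$$
By Suschkewitsch's theorem (see \cite{CP}), $G$ is a group with unit $J$, and $\cK=\cA\circ\cB$. Almost surely, $[X^{(n)}]\in\cK$ for all large $n$.

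On $E=\{i:J(i,i)=1\}$, the relation $J(i,j)=J(j,i)=1$ is an equivalence. Let $R\subset E$ contain one point of each class. We call the elements of $R$ {\it lanes}, and order them by
$$b\preceq a\iff J(a,b)=1 .$$
Each $g\in G$ induces an automorphism $\sigma_g$ of $(R,\preceq)$ such that $g(a,b)=1\iff\sigma_gb\preceq a$ (Lemma II.1). An {\it array} is a family of real numbers $x=(x(a,b))_{b\preceq a}$, and $|x|$ is its supremum norm. It is {\it monotone} if $x(a,b)\ge x(a',b')$ whenever $b\preceq b'\preceq a'\preceq a$.

The recursion $A_n=[X_n]\circ A_{n-1}$ defines an irreducible Markov chain on $\cA$. We take $A_0$ independent of $(X_n)_n$, with the stationary law. There is a unique $B_n\in\cB$ such that $[X_m\cdots X_{n+1}]=A_m\circ B_n$ for all large $m$ (Lemma II.2). Using ordinary matrix products, define the arrays
$$\Xi_n(a,b)=\ln\,(B_nX_nA_{n-1})(a,b),\qquad W_n(a,b)=\ln\,(B_nX^{(n)}A_0)(a,b),$$
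and the {\it loss} $\rho_n=\Xi_1+\cdots+\Xi_n-W_n$.

In the setting of \cite{HH}, all the entries of $J$ equal $1$, $\cK=\{J\}$, and there is one lane. Then $\Xi_n=\ln N_n$ and $W_n=\ln\nn{X^{(n)}}$.

\head{Hypotheses.} Fix $0<\alpha\le2$ and a positive sequence $(a_n)_n$, regularly varying of index $1/\alpha$, with $a_n/\sqrt n\to+\infty$. The last condition is automatic if $\alpha<2$. Put $|y|_n=\min\{1,|y|/a_n\}$. A random variable or array $Y$ is called {\it moderate} if $n\E|Y|_n^2$ is bounded, and {\it negligible} if $n\E|Y|_n^2\to0$. For $\alpha<2$, by Karamata's theorem, the latter just means $n\P[|Y|>a_n]\to0$.

{\bf (H1)} If $\Xi'_1,\Xi'_2,\ldots$ are independent copies of $\Xi_1$, then $a_n^{-1}(\Xi'_1+\cdots+\Xi'_n-nv_n)$ converges in distribution. Here $v_n$ is $0$, $\E[\Xi_11_{[|\Xi_1|\le a_n]}]$ or $\E[\Xi_1]$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

{\bf (H2)} For every $c\in R$, $\rho_{m_0}(c,c)$ is negligible, where $m_0=2^q|\cA||\cB|-1$.

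Let $Z=(Z_{ab})_{b\preceq a}$ be the $\alpha$-stable L\'evy process, possibly degenerate, such that $Z(1)$ has the limit law in (H1). Write $Z_c=Z_{cc}$. For $\emptyset\ne C\subset R$ and drifts $d\in[-\infty,0]^C$ with $\max_c d_c=0$, the {\it last passage value} is
\begin{multline}\label{lpp}
\cL(Z,C,d)=\sup\Bigl\{\sum_{k=0}^p\bigl(Z_{c_k}(t_{k+1}-)-Z_{c_k}(t_k)+d_{c_k}(t_{k+1}-t_k)\bigr)\\
+\sum_{k=1}^p\bigl(Z_{c_kc_{k-1}}(t_k)-Z_{c_kc_{k-1}}(t_k-)\bigr)\Bigr\}.
\end{multline}
The supremum is over $p\ge0$, lanes $c_0\prec\cdots\prec c_p$ in $C$, and times $0=t_0<t_1<\cdots<t_{p+1}=1$. Thus a path collects the increments of its current lane, and one off-diagonal jump at each change of lane.

\head{Theorem I.1.} {\it Assume (H1) and (H2). There exist real numbers $b_n(c)$, $c\in R$, constant on each orbit of $G$, equal to $0$ if $\alpha<1$ and of the form $n\lambda_c$ if $\alpha>1$, such that the following holds.

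Let $n\to+\infty$ along any sequence on which all the ratios $(b_n(c)-b_n(c'))/a_n$ have limits in $[-\infty,+\infty]$. (This is no restriction if $\alpha\ne1$, or if $G$ is transitive on $R$.) For $\emptyset\neq C\subset R$, set
$$b_n(C)=\max_{c\in C}b_n(c),\qquad d^C_c=\lim_n\frac{b_n(c)-b_n(C)}{a_n},\qquad \cL(C)=\cL(Z,C,d^C).$$
(i) $a_n^{-1}\bigl(\ln\nn{X^{(n)}}-b_n(R)\bigr)$ converges in distribution to $\cL(R)$.

(ii) Let $h=A\circ B$, with $A\in\cA$ and $B\in\cB$, and suppose that $\liminf_n\P\bigl[[X^{(n)}]=h\bigr]>0$ along the sequence. Set $C_{ij}=\{c\in R:A(i,c)=B(c,j)=1\}$. Conditionally on $[X^{(n)}]=h$, the convergence (i) holds jointly with
$$\frac{\ln X^{(n)}(i,j)-b_n(C_{ij})}{a_n}\longrightarrow\cL(C_{ij})\quad\mbox{for all $i,j$ such that }h(i,j)=1,$$
$$\frac{\ln\Lambda_n-b_n(R)}{a_n}\longrightarrow\max_O\frac1{|O|}\sum_{c\in O}\bigl(Z_c(1)+d^R_c\bigr),$$
where $O$ runs over the cycles of the permutation $\sigma_{B\circ A}$.}

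\medskip
The next result shows that (H2) is the exact condition for these limits, and gives a criterion which involves only the law of one factor. Let $\ell(g)$ be the maximum of $|\ln x|$ over the positive entries $x$ of the matrices $gA$, $A\in\cA$. Define $\ell^*(g)$ in the same way from the matrices $Bg$, $B\in\cB$.

\head{Theorem I.2.} {\it Assume (H1).

(i) (H2) holds if and only if, for each $c\in R$, there are real numbers $b_n(c)$ such that $a_n^{-1}(W_n(c,c)-b_n(c))$ converges in distribution to $Z_c(1)$.

(ii) (H2) holds if $\min\{\ell(X_1),\ell^*(X_2)\}$ is negligible. In particular, it holds if $\ell(X_1)$ or $\ell^*(X_1)$ is moderate.}

\head{Corollary I.1.} {\it Assume (H1) and (H2).

(i) Suppose that the entries equal to $1$ of some element of $\Gamma$ fill a product set $I\times I'$. Then there is one lane, and all the limits of Theorem I.1 are the same stable variable.

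(ii) Suppose that the matrix $(\P[X_1(i,j)>0])_{i,j}$ is irreducible. Then $G$ is transitive, the $Z_c$ have the same law, and $\cL(R)=\max_cZ_c(1)$. If $X_1$ is also allowable, each limit $\cL(C_{ij})$ is one of the stable variables $Z_c(1)$.

(iii) For $\alpha\ne1$, $\cL(C)$ is strictly $\alpha$-stable if and only if $\cL(C)=Z_c(1)$ a.s.\ for some $c\in C$.

(iv) For $\alpha\notin\{1,2\}$, as $q$ and the law of $X_1$ vary, the limits in Theorem I.1(i) are exactly the laws of $\cL(Z,R,0)$, where $R$ is a finite ordered set and $Z$ is a strictly $\alpha$-stable L\'evy process with monotone jumps.}

\medskip
Let us return to the setting of \cite{HH}. Condition (\ref{hh1}) gives (H1). Since $\ell(X_1)\le\max\{\ln^+N_1,\ln^-V_1\}$, condition (\ref{hh2}) bounds the tail of $\ell(X_1)$ by a multiple of that of $|\ln N_1|$. So $\ell(X_1)$ is moderate and (H2) holds. For nonnegative vectors $x,y$ with coordinate sum $1$, $\langle y,X^{(n)}x\rangle$ lies between the extreme entries of $X^{(n)}$. Hence Corollary I.1(i) contains Theorem I of \cite{HH}.

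In the same setting, assume only (\ref{hh1}), with $\alpha<2$. By Theorem I.2, $\ln\nn{X^{(n)}}$ has, after centering and division by $a_n$, the same limit as $\ln N_1+\cdots+\ln N_n$ {\it if and only if}
$$\P\bigl[\nn{X^{(m)}}\le e^{-u}N_1\cdots N_m\bigr]=o\bigl(L(u)u^{-\alpha}\bigr)\quad\mbox{for }m=2^q-1 .$$
If $V_1^*$ is the smallest column sum of $X_1$, a sufficient condition, weaker than (\ref{hh2}), is
$$\P[V_1\le e^{-u}]\ \P[V_1^*\le e^{-u}]=o\bigl(L(u)u^{-\alpha}\bigr).$$
Here $o$ cannot be replaced by $O$. Take $\P[\eta>u]=u^{-\alpha}$ and $\P[\eta'>u]=u^{-\alpha/2}$ for $u\ge1$. Let $X_1$ be $e^\eta$ times a uniform choice among $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, ${\rm diag}(1,e^{-\eta'})$ and ${\rm diag}(e^{-\eta'},1)$, all the choices being independent. When $X_1$ and $X_2$ are of the two different diagonal kinds, $\rho_3\ge\rho_2\ge\min\{\eta'_1,\eta'_2\}-\ln2$. So (H2) fails.

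In general, given the finitely valued variable $(A_0,[X_1],B_1)$, each $\Xi_1(a,b)$ is within $2\ln q$ of the maximum of the logarithms of certain entries of $X_1$. Hence, for $\alpha<2$, both (H1) and (H2) hold as soon as, on each pattern, the logarithms of the positive entries of $X_1$ are jointly regularly varying at the scale $a_n$, a zero limit measure being allowed.

The limits need not be stable. Let $X_1={\rm diag}(e^\eta,e^{-\eta})\Pi$, with $\eta$ symmetric stable of index $\alpha<2$ and $\Pi$ an independent uniform permutation matrix. The limit for the norm is $|\eta|$, while that for the spectral radius is $|\eta|$ or $0$ with equal probabilities. For $X_1=\left(\begin{smallmatrix}1&0\\e^\eta&1\end{smallmatrix}\right)$, the limit for the norm is the largest jump of $Z_{21}$, which has a Fr\'echet law.

As in \cite{HH}, the normalization $\sqrt n$ is not considered here. Under $(\cC)$ it is treated in \cite{Hen} and \cite{CDM}, after Furstenberg and Kesten \cite{FK}. We do not claim that (H1) is necessary for the norm alone to have a limit, nor that no other limit can occur when (H2) fails.

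Two later works are close to this one. Mei and Liu \cite{ML} add to \cite{HH} the joint convergence with the direction, a local limit theorem and rates. They keep allowability, $(\cC)$ and conditions of the form (\ref{hh1})--(\ref{hh2}). P\'eneau \cite{Pen} proves stable limits for strongly irreducible proximal products of invertible matrices. Our comparison of $W_n$ with $\Xi_1+\cdots+\Xi_n$ follows his, and so does the principle behind Theorem I.2(ii), that a large loss requires two bad factors. In both papers the product contracts directions, which in our terms corresponds to a single lane.

Among the other ingredients, the action of $G$ on $R$ comes from the theorem of Montague and Plemmons \cite{MP}. For allowable irreducible families it corresponds to the permuted partition of Protasov and Voynov \cite{PV}. The condition in Corollary I.1(i) is Kaijser's subrectangularity \cite{Kai}. For Brownian motions on a chain, (\ref{lpp}) is the functional of Glynn and Whitt \cite{GW}. The factor $2^q$ in $m_0$ comes from the subset argument which bounds the length of a shortest zero product of nonnegative matrices, see \cite{Ryz}.

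The spectral method of \cite{HH} relies on $(\cC)$, and we use regeneration instead. Section II cuts the product into i.i.d.\ blocks of pattern $J$. Section III reduces the product of these blocks to a discrete last passage problem, with no moment assumption. Section IV transfers (H1) from one factor to one block. The proofs are completed in Section V.

\sect{II. PATTERNS AND REGENERATION}

\head{II.1. The minimal ideal.} We write $g_{\cdot R}$, $g_{R\cdot}$ and $g_{RR}$ for the submatrices of $g$ whose columns, rows, or both, are indexed by $R$.

\head{Lemma II.1.} {\it Let $A,A'\in\cA$ and $B,B'\in\cB$.

(i) $R\neq\emptyset$ and $A\circ B=[A_{\cdot R}B_{R\cdot}]$.

(ii) There is a homomorphism $g\mapsto\sigma_g$ from $G$ to the automorphisms of $(R,\preceq)$ such that $g(a,b)=1\iff\sigma_gb\preceq a$. For $c\in R$, we have $(A\circ g)(i,c)=A(i,\sigma_gc)$ and $(g^{-1}\circ B)(c,j)=B(\sigma_gc,j)$.

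(iii) If $b\preceq a$, then $A(i,b)\ge A(i,a)$ and $B(a,j)\ge B(b,j)$. No column of $A_{\cdot R}$ and no row of $B_{R\cdot}$ is zero.

(iv) If $A\circ B=A\circ B'$, then $B=B'$. If $A'\circ B'=A\circ B$, then $(A',B')=(A\circ g,g^{-1}\circ B)$ for some $g\in G$.}

\head{Proof.} (i) As $J\circ J=J$, the relation $J$ is transitive. If $J(i,j)=1$, there is a $J$-path of length $q+1$ from $j$ to $i$. It repeats a vertex, which belongs to $E$. Hence $J(i,c)=J(c,j)=1$ for some $c\in R$. Thus $J=[J_{\cdot R}J_{R\cdot}]$, and (i) follows from $J\ne0$, $A=A\circ J$ and $B=J\circ B$.

(ii) For $U\subset R$, set $g(U)=\{a\in R:g(a,b)=1\mbox{ for some }b\in U\}$. By (i), $(g\circ g')(U)=g(g'(U))$. Moreover $J(U)$ is the upper set generated by $U$. So $G$ acts on the upper sets of $R$ by bijections which preserve unions. Such a bijection permutes the nonempty upper sets which are not unions of smaller ones. These are the sets $\{a:b\preceq a\}$, $b\in R$, and this defines $\sigma_g$. By (i) again,
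$$(A\circ g)(i,c)=\max_{a\succeq\sigma_gc}A(i,a)=(A\circ J)(i,\sigma_gc)=A(i,\sigma_gc).$$
The formula for $B$ is obtained in the same way.

(iii) The inequalities follow from $A=A\circ J$ and $B=J\circ B$. For the last assertion, apply (ii) to $J\circ A$ and $B\circ J$, which are in $G$.

(iv) For the first assertion, multiply on the left by $(J\circ A)^{-1}\circ J$. For the second, multiplication on the right by $J$ gives $A'=A\circ g$ with $g=(B\circ J)\circ(B'\circ J)^{-1}$. Then $g\circ B'=B$ by the first assertion.\fdem

\head{II.2. The sequences $(A_n)$ and $(B_n)$.} The chain $(A_n)$ is irreducible because $A'=A'\circ(J\circ A)^{-1}\circ A$ for all $A,A'\in\cA$.

\head{Lemma II.2.} {\it Almost surely, there is a unique $B_n\in\cB$ such that $[X_m\cdots X_{n+1}]=A_m\circ B_n$ for all $m$ for which this pattern is in $\cK$. We have
$$B_n\circ A_n=J,\qquad B_{n-1}=B_n\circ[X_n].$$
The arrays $\Xi_n$ and $W_n$ are finite, $(\Xi_n)_n$ is stationary, and $\Xi_n$ is monotone. The laws of $\Xi_1$ and $W_n$ are invariant under $(a,b)\mapsto(\sigma_ga,\sigma_gb)$, $g\in G$.}

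\head{Proof.} For large $m$, a word with product $J$ has occurred after time $n$, so the pattern lies in $\cK$. Write it as $A'\circ B'$. Put $g=B'\circ A_n\in G$ and $B_n=g^{-1}\circ B'$. Then $A_m=A'\circ g$, whence $A_m\circ B_n=A'\circ B'$ and $B_n\circ A_n=J$. Lemma II.1(iv) gives the uniqueness, the independence of $m$, and the recursion for $B_n$. It follows that $B_nX_nA_{n-1}$ and $B_nX^{(n)}A_0$ have pattern $J$.

Stationarity holds since $B_n$ is a fixed function of $A_n$ and $([X_m])_{m>n}$. Monotonicity follows from Lemma II.1(iii). Finally, by uniqueness of the stationary law, $A_0\circ g$ has the law of $A_0$ for each $g\in G$. Starting from it replaces $(A_n,B_n)$ by $(A_n\circ g,g^{-1}\circ B_n)$, and Lemma II.1(ii) applies.\fdem

\head{II.3. Blocks.} Call a matrix {\it tame} if its positive entries lie in $[1/K_0,K_0]$. We choose $K_0$ so large that each generator of $\Gamma$ is, with positive probability, the pattern of a tame $X_1$. The {\it type} of a matrix records its pattern and whether it is tame. Only types of positive probability are considered.

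A {\it configuration} of length $m$ is a sequence $\omega=(A;s_1,\ldots,s_m;B)$, where $A\in\cA$, $B\in\cB$, and the $s_t$ are types whose patterns $p_t$ satisfy $B\circ p_m\circ\cdots\circ p_1\circ A=J$. Let $\P_\omega$ denote conditioning on the event that $A_0=A$, $B_m=B$, and $X_t$ has type $s_t$ for $t\le m$. This event has positive probability, since the factors after time $m$ may start with a product of pattern $B$. Under $\P_\omega$, the $A_t$ and $B_t$, $0\le t\le m$, are deterministic. The matrices $X_1,\ldots,X_m$ are independent, each with the law of $X_1$ given its type. In particular, as $\omega$ and $t$ vary, $X_t$ and $\Xi_t$ have only finitely many possible laws.

Fix a word $w$ of $k_0$ tame types whose product has pattern $J$. Say that $n\ge k_0$ is a {\it regeneration time} if $A_n=J$ and both $(X_{n-k_0+1},\ldots,X_n)$ and $(X_{n+1},\ldots,X_{n+k_0})$ have types $w$. Let $\tau_0$ be the first regeneration time, and $\tau_l$ the first one which is at least $\tau_{l-1}+k_0$. By Lemma II.2, $A_{\tau_l}=B_{\tau_l}=J$. The $l$-th {\it block} is $(X_t)_{\tau_{l-1}<t\le\tau_l}$. We denote its configuration by $\omega_l$, and set
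$$D_l=X_{\tau_l}\cdots X_{\tau_{l-1}+1},\qquad\Theta_l(a,b)=\ln\,(JD_lJ)(a,b).$$

Together with the types of $X_{n-k_0+1},\ldots,X_{n+k_0}$, the variable $A_n$ forms a finite Markov chain, in which the state $(J,w,w)$ can be reached from every state. By the strong Markov property, the $\omega_l$ are i.i.d., and $\tau=\tau_1-\tau_0$ has an exponential moment. Given $A_0$ and all the types, the $X_t$ are independent. So the blocks are i.i.d.\ and independent of $(A_0,X_1,\ldots,X_{\tau_0})$, hence of $(A_0,B_0)$. Given $\omega_l=\omega$, of length $m$, the array $\Theta_l$ has the law of $W_m$ under $\P_\omega$.

Put $\bar\tau=\E[\tau]$. For bounded measurable $f$,
\begin{equation}\label{kac}
\E\Bigl[\sum_{\tau_0<t\le\tau_1}f(\Xi_t)\Bigr]=\bar\tau\,\E[f(\Xi_1)].
\end{equation}
Indeed $n^{-1}\sum_{t\le n}f(\Xi_t)$ is bounded, has mean $\E[f(\Xi_1)]$, and converges a.s.\ to the left side divided by $\bar\tau$. We also set
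$$\nu_n=\max\{l:\tau_l\le n\},\qquad m_n=\lfloor n/\bar\tau-n^{2/3}\rfloor .$$
By renewal theory, $n-\tau_{\nu_n}$ is tight, $\nu_n=n/\bar\tau+O_\P(\sqrt n)$, and $n-\tau_{m_n}\to+\infty$ in probability.

Write $g\asymp g'$ if $K^{-1}g'\le g\le Kg'$ entrywise, with a constant $K$ depending only on the law of $X_1$ and on the choices above. A product $H$ of matrices of types $w$ satisfies $JH\asymp H\asymp HJ$. Any product $D=D_t\cdots D_{s+1}$, $s<t$, begins and ends with such an $H$. Hence
\begin{equation}\label{asy}
D\asymp JD\asymp DJ\asymp JDJ,\qquad [D]=J .
\end{equation}

\sect{III. REDUCTION TO A LAST PASSAGE PROBLEM}

Neither (H1) nor (H2) is used in this section.

\head{III.1. Products of blocks.}

\head{Proposition III.1.} {\it There is a constant array $\gamma$, vanishing off the diagonal, with the following property. For $b\preceq a$, set
$$M_m(a,b)=\max\Bigl\{\sum_{l=1}^m(\Theta_l+\gamma)(c_l,c_{l-1})\ :\ b=c_0\preceq c_1\preceq\cdots\preceq c_m=a\Bigr\}.$$
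Then $\displaystyle\max_{1\le m\le n}\bigl|\ln\,(D_m\cdots D_1)(a,b)-M_m(a,b)\bigr|=O_\P(\sqrt n)$.}

\head{Proof.} The entry $(D_m\cdots D_1)(a,b)$ is the sum of the weights $\prod_lD_l(i_l,i_{l-1})$ of the paths $b=i_0,\ldots,i_m=a$.

We first restrict the sum to paths in $E$. As $J$ is transitive, a path of positive weight visits each point outside $E$ at most once. Suppose that $i_l\notin E$. From (\ref{asy}) and $J\le J_{\cdot R}J_{R\cdot}$, there is $c\in R$ with $J(i_l,c)=1$ and $D_l(i_l,i_{l-1})\le KD_l(c,i_{l-1})$. Moreover
$$D_{l+1}(i_{l+1},i_l)\le(D_{l+1}J)(i_{l+1},c)\le KD_{l+1}(i_{l+1},c).$$
So replacing $i_l$ by $c$ costs at most a constant factor. At most $q$ replacements give a path in $E$, and each such path arises from at most $(mq+1)^q$ paths. The restriction therefore changes the logarithm of the sum by $O(\ln(m+1))$.

Let $E_c$ be the class of $c\in R$. Equivalent points index equal rows and equal columns of $J$. Thus (\ref{asy}) gives $D_l(i,j)\asymp e^{\Theta_l(c,c')}$ for $i\in E_c$, $j\in E_{c'}$, $c'\preceq c$. Let $D^c_l$ be the $E_c\times E_c$ submatrix of $e^{-\Theta_l(c,c)}D_l$, and put $F_c(s,t)=\ln\nn{D^c_t\cdots D^c_{s+1}}$. The entries of $D_l^c$ are $\asymp1$, so the row sums of any product of these matrices are comparable. Therefore, with deterministic bounds,
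$$F_c(t-1,t)=O(1),\qquad F_c(0,t)=F_c(0,s)+F_c(s,t)+O(1)\quad(s\le t).$$
It follows that $\E F_c(0,t)=t\gamma(c,c)+O(1)$ for some constant $\gamma(c,c)$. By independence, the martingale $\E[F_c(0,n)\,|\,D_1,\ldots,D_t]-\E F_c(0,n)$, $t\le n$, equals $F_c(0,t)-t\gamma(c,c)+O(1)$. So it has bounded increments, and Doob's inequality gives
\begin{equation}\label{doob}
\max_{s\le t\le n}|F_c(s,t)-(t-s)\gamma(c,c)|=O_\P(\sqrt n).
\end{equation}

Now group the paths in $E$ by their itinerary $c_0\preceq\cdots\preceq c_m$, where $i_l\in E_{c_l}$. There are at most $(m+2)^q$ itineraries. The logarithm of the total weight of one of them is
$$\sum_{l=1}^m\Theta_l(c_l,c_{l-1})+\sum_{[s,t]}F_{c_s}(s,t)+O(1).$$
The second sum is over the at most $q$ maximal intervals on which $c_l$ is constant. We conclude by (\ref{doob}).\fdem

\head{Proposition III.2.} {\it Set $D=D_{\nu_n}\cdots D_1$. On events of probability tending to $1$, the matrices
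$$X^{(n)}\qquad\mbox{and}\qquad(A_n)_{\cdot R}\,D_{RR}\,(B_0)_{R\cdot}$$
have the same pattern $A_n\circ B_0$, and the logarithms of their positive entries differ by $O_\P(1)$. Moreover $W_n(c,c)=\ln D(c,c)+O_\P(1)$.}

\head{Proof.} When $\tau_1\le n$, write $X^{(n)}=X''DX'$ with $X'=X^{(\tau_0)}$. The matrix $X'$ does not depend on $n$. The length of $X''$ is tight, and the law of $X_n\cdots X_{n-j}$ does not depend on $n$. So the logarithms of the positive entries of $X'$ and $X''$ are $O_\P(1)$.

By (\ref{asy}) and Lemma II.1(i), $D\asymp J_{\cdot R}D_{RR}J_{R\cdot}$. The first assertion follows since $[X''J]=A_n$ and $[JX']=B_0$. The second follows from (\ref{asy}) and $[B_nX'']=[X'A_0]=J$.\fdem

\head{III.2. Continuity of the last passage value.} Convergence of c\`adl\`ag functions always refers to Skorokhod's $J_1$ topology.

\head{Lemma III.1.} {\it Let $k_n\to+\infty$, and let $\zeta^n_l$, $1\le l\le k_n$, be arrays such that $z_n(t)=\sum_{l\le k_nt}\zeta^n_l$ converges on $[0,1]$ to a function $z$. Assume that $z$ is continuous at $1$ and has monotone jumps. For $c\in C$, let $\delta^n_c\le0$ converge to $d_c\in[-\infty,0]$, with $\max_cd_c=0$. Then
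$$\max\Bigl\{\sum_{l=1}^{k_n}\Bigl(\zeta^n_l(c_l,c_{l-1})+1_{[c_l=c_{l-1}]}\frac{\delta^n_{c_l}}{k_n}\Bigr):c_0\preceq\cdots\preceq c_{k_n}\mbox{ in }C\Bigr\}\longrightarrow\cL(z,C,d).$$}

\head{Proof.} After a change of time, the step $\zeta^n_l$ is made at a time $s^n_l$, with $\max_l|s^n_l-l/k_n|\to0$, and $z_n\to z$ uniformly.

Take a path in (\ref{lpp}). Follow the same lanes, and make the $k$-th change at the last index $l$ such that $s^n_l\le t_k$. For this index, $z_n(s^n_l)\to z(t_k)$ and $z_n(s^n_l-)\to z(t_k-)$. So the weights converge, and the lower limit of the maximum is at least $\cL(z,C,d)$.

Conversely, take maximizing paths. Along a subsequence, they use the same lanes and their times of change converge. Let $u_1<\cdots<u_p$ be the distinct limits in $]0,1[$, and set $u_0=0$, $u_{p+1}=1$. Let $c'_0\prec\cdots\prec c'_p$ be the lanes occupied between these times. Their drifts are finite, since the maxima are bounded below.

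For small $\varepsilon>0$, let $\chi(\varepsilon)$ be the largest oscillation of $z$ on the intervals $[u_j-\varepsilon,u_j[$ and $[u_j,u_j+\varepsilon]$ contained in $[0,1]$. It tends to $0$ with $\varepsilon$. Outside these intervals, the paths collect the first sum of (\ref{lpp}) for $(c'_j,u_j)_j$, up to $O(\chi(\varepsilon)+\varepsilon)+o(1)$.

Near $u_j$ the drift terms are nonpositive. The steps made at times other than $u_j$ contribute $O(\chi(\varepsilon))+o(1)$, as there are fewer than $q$ changes of lane. For $1\le j\le p$, a step made at time $u_j$ contributes $z_{a'b'}(u_j)-z_{a'b'}(u_j-)+o(1)$, with $c'_{j-1}\preceq b'\preceq a'\preceq c'_j$. By monotonicity, this is at most the jump of $z_{c'_jc'_{j-1}}$ at $u_j$, plus $o(1)$. If there is no such step for infinitely many $n$, that jump is $0$. There is no jump at $0$ or $1$. Letting $n\to+\infty$ and then $\varepsilon\to0$ gives the upper bound.\fdem

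\sect{IV. THE LAW OF A BLOCK}

\head{IV.1. Preliminaries.} We use the following classical facts (see \cite{Rva}, \cite{Sko}). Let $(Y_l)_l$ be i.i.d.\ random vectors, and let $k_n/n$ have a finite positive limit. Suppose that $a_n^{-1}\sum_{l\le k_n}(Y_l-y_n)$ converges in distribution for some constants $y_n$. Then:

-- $Y_1$ is moderate;

-- the processes $a_n^{-1}\sum_{l\le k_nt}(Y_l-y_n)$ converge to an $\alpha$-stable L\'evy process, whose L\'evy measure is the limit of $k_n\P[Y_1/a_n\in\cdot\,]$ away from $0$;

-- if $\alpha<1$ [resp.\ $\alpha>1$], convergence also holds with $y_n=0$ [resp.\ $y_n=\E Y_1$], and the limit is then strictly stable.

Under (H1), $\Xi_t$ is therefore moderate under $\P_\omega$, uniformly in $\omega$ and $t$. By Lemma II.2, the jumps of $Z$ are monotone and the law of $Z$ is invariant under $G$.

\head{Lemma IV.1.} {\it If $Y$ is moderate, then $\E|Y|_n=o(n^{-1/2})$. If moreover $Y'$ is finite and independent of $Y$, then $\min\{|Y|,|Y'|\}$ is negligible.}

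\head{Proof.} For every $K>0$,
$$\E|Y|_n\le\frac K{a_n}+\bigl(\P[|Y|>K]\,\E|Y|_n^2\bigr)^{1/2},\qquad\E\bigl|\min\{|Y|,|Y'|\}\bigr|_n^2\le\frac{K^2}{a_n^2}+\P[|Y'|>K]\,\E|Y|_n^2 .$$
Use $a_n/\sqrt n\to+\infty$, and then let $K\to+\infty$.\fdem

\head{IV.2. Estimates of the loss.} Set $U_m=\max_{1\le s<t\le m}\min\{\ell(X_s),\ell^*(X_t)\}$, with $U_1=0$. With $\bar\ell=\max\{\ell,\ell^*\}$, we have, for every $t\le m$,
\begin{equation}\label{um}
U_m\le\max_{s\le m,\ s\ne t}\bar\ell(X_s).
\end{equation}

\head{Lemma IV.2.} {\it For $b\preceq a$, we have $0\le\rho_m(a,b)\le m(2U_m+\ln q)$.}

\head{Proof.} Expand $e^{W_m(a,b)}$ as a sum over paths $i_0,\ldots,i_m$. For a nonzero term, $A_t(i_t,b)=B_t(a,i_t)=1$ for all $t$. So this term also appears in the expansion of $\prod_te^{\Xi_t(a,b)}$. Hence $\rho_m\ge0$.

Let $t_*$ be the first index $t\le m$ with $\ell(X_t)>U_m$, or $t_*=m$ if there is none. For $t<t_*$, the matrix $X_tA_{t-1}$ lies between $e^{-U_m}A_t$ and $e^{U_m}A_t$. For $t>t_*$, we have $\ell^*(X_t)\le U_m$, so $B_tX_t$ lies between $e^{-U_m}B_{t-1}$ and $e^{U_m}B_{t-1}$. It follows that $W_m\ge\Xi_{t_*}-(m-1)U_m$, and that $\Xi_t\le U_m+\ln q$ for $t\ne t_*$.\fdem

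The diagonal loss has a convenient form. Fix $c\in R$ and put $I_t=\{i:A_t(i,c)=B_t(c,i)=1\}$. By the recursions for $A_t$ and $B_t$, the nonzero terms of $(B_tX_tA_{t-1})(c,c)$ are the positive entries of $X_t$ indexed by $I_t\times I_{t-1}$. Let $Q_t$ be this submatrix of $X_t$, divided by $e^{\Xi_t(c,c)}$. The path expansion above gives
\begin{equation}\label{Q}
\nn{Q_t}=1,\qquad\rho_m(c,c)=-\ln\nn{Q_m\cdots Q_1}.
\end{equation}
By submultiplicativity, the diagonal loss of a time interval is at least that of any subinterval.

\head{Lemma IV.3.} {\it Assume (H1) and (H2). There are $p>0$ and $\varepsilon_n\to0$ such that $n\E_\omega|\rho_m|_n^2\le\varepsilon_nm^p$ for every $m$ and every configuration $\omega$ of length $m$.}

\head{Proof.} Fix $c\in R$. By (H2) and (\ref{Q}), $\rho_{m'}(c,c)$ is negligible under each of the finitely many configurations of length $m'\le m_0$.

For a general $\omega$, let $v$ be the minimum of $\max_t\bigl(-\ln Q_t(i_t,i_{t-1})\bigr)$ over the paths in $I_0\times\cdots\times I_m$. Then $\rho_m(c,c)\le mv$. Define
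$$S_0=I_0,\qquad S_t=\{i\in I_t:Q_t(i,j)>e^{-v}\mbox{ for some }j\in S_{t-1}\},$$
so that $S_0\ne\emptyset$ and $S_m=\emptyset$. If $(S_s,A_s,B_s)=(S_t,A_t,B_t)$ for some $s<t$, delete the factors $X_{s+1},\ldots,X_t$. What remains is again a configuration. The retained factors have the same matrices $Q$ and the same sets $S$ as before.

Repeat the deletion until all the triples are distinct. This gives a subsequence $\pi$ of at most $m_0$ factors, along which every path uses an entry at most $e^{-v}$. By (\ref{Q}), its loss satisfies $\rho^\pi(c,c)\ge v-(m_0+1)\ln q$. Therefore
$$\rho_m(c,c)\le m\Bigl(\max_\pi\rho^\pi(c,c)+(m_0+1)\ln q\Bigr).$$
Here $\pi$ runs over all the subsequences of length at most $m_0$ which form a configuration with $A_0$ and $B_m$. This family is determined by $\omega$ and has at most $m_0m^{m_0}$ elements. By independence, each $\rho^\pi(c,c)$ has one of the finitely many negligible laws above. Since $|\cdot|_n$ is subadditive, the bound follows for the diagonal terms.

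For $b\prec a$, Lemma II.1(iii) gives $W_m(a,b)\ge W_m(a,a)$. Hence $\rho_m(a,b)\le\rho_m(a,a)+2m\max_t|\Xi_t|$. Combining this with Lemma IV.2 and (\ref{um}), we get
$$0\le\rho_m(a,b)\le\rho_m(a,a)+m\ln q+2m\max_{s\ne t}\min\{|\Xi_t|,\bar\ell(X_s)\}.$$
The minima have finitely many possible laws, all negligible by Lemma IV.1.\fdem

\head{IV.3. The domain of attraction of $\Theta_1$.}

\head{Proposition IV.1.} {\it Assume (H1) and (H2). There are arrays $\beta_n=o(a_n/\sqrt n)$ such that the processes
$$\bar z_n(t)=\frac1{a_n}\sum_{l\le m_nt}(\Theta_l+\gamma-\beta_n),\qquad t\ge0,$$
converge in distribution to $Z$. One may take $\beta_n=0$ if $\alpha<1$, and $\beta_n=\E[\Theta_1]+\gamma$ if $\alpha>1$.}

\head{Proof.} Fix an array $\theta$ and set $e_n(y)=\exp(i\langle\theta,y\rangle/a_n)$, so that $|e_n(y)-1|=O(|y|_n)$. We have $\Theta_1=\sum_{\tau_0<t\le\tau_1}\Xi_t-\rho$, where $\rho$ is the loss of the first block. By Lemma IV.3, $\rho$ is negligible.

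For complex numbers $u_k$ of modulus $1$,
$$\Bigl|\prod_ku_k-1-\sum_k(u_k-1)\Bigr|\le\sum_{j<k}|u_j-1|\,|u_k-1| .$$
Apply this to the $e_n(\Xi_t)$ and $e_n(-\rho)$, and condition on $\omega_1=\omega$, of length $m$. For $s\ne t$, independence and Lemma IV.1 give $\E_\omega[|\Xi_s|_n|\Xi_t|_n]=o(1/n)$, uniformly. The Cauchy--Schwarz inequality and Lemma IV.3 give $\E_\omega[|\Xi_t|_n|\rho_m|_n]=O(\sqrt{\varepsilon_nm^p}/n)$. Since $\tau$ has moments of all orders, (\ref{kac}) yields
$$\E e_n(\Theta_1)-1=\bar\tau\bigl(\E e_n(\Xi_1)-1\bigr)+\bigl(\E e_n(-\rho)-1\bigr)+o(1/n).$$
As $\rho$ is negligible, the last bracket equals $-i\langle\theta,r_n\rangle/a_n+o(1/n)$, where $r_n=\E[\rho\,1_{[|\rho|\le a_n]}]$. By Lemma IV.1, all the terms are $o(n^{-1/2})$. Taking logarithms, we obtain
$$\ln\E e_n(\Theta_1+\gamma-\beta_n)=\bar\tau\ln\E e_n(\Xi_1-v_n)+o(1/n),\qquad\beta_n=\bar\tau v_n-r_n+\gamma .$$
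The same lemma gives $\beta_n=o(a_n/\sqrt n)$. Since $m_n\sim n/\bar\tau$, (H1) shows that $\bar z_n(1)\to Z(1)$, and hence $\bar z_n\to Z$.

If $\alpha\ne1$, the stated choice of $\beta_n$ gives a limit at time $1$ which is a strictly stable translate of the strictly stable variable $Z(1)$. The translation is then zero.\fdem

\sect{V. PROOFS OF THE RESULTS}

\head{V.1. Proof of Theorem I.1.} Set $b_n(c)=n\beta_n(c,c)/\bar\tau$. Define $z_n$ like $\bar z_n$, with $\nu_n$ in place of $m_n$. We have $\nu_n/m_n\to1$ in probability, and $Z$ is a.s.\ continuous at $1$. So $(\bar z_n,z_n)\to(Z,Z)$ on $[0,1]$. Moreover
\begin{equation}\label{cent}
\nu_n\beta_n(c,c)=b_n(c)+o_\P(a_n).
\end{equation}

{\it One lane.} Propositions III.1 and III.2 give
\begin{equation}\label{lane}
W_n(c,c)=\sum_{l\le\nu_n}(\Theta_l+\gamma)(c,c)+O_\P(\sqrt n).
\end{equation}
Hence $a_n^{-1}(W_n(c,c)-b_n(c))\to Z_c(1)$ along the full sequence. The laws of $W_n$ and $Z$ are invariant under $G$, so $b_n(\sigma_gc)-b_n(c)=o(a_n)$. We may thus replace $b_n$ by its averages over the orbits, and (\ref{cent}) remains true.

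{\it Several lanes.} From now on, $n$ runs along a sequence as in the statement. Let $C\subset R$ be nonempty and convex, i.e.\ contain every lane lying between two of its elements. Apply Lemma III.1 to $z_n$, through the Skorokhod representation theorem, with
$$\delta^n_c=\frac{\nu_n}{a_n}\Bigl(\beta_n(c,c)-\max_{c'\in C}\beta_n(c',c')\Bigr).$$
By (\ref{cent}), $\delta^n_c\to d^C_c$ in probability. The centering terms at the changes of lane are $O(|\beta_n|)=o(a_n)$ in total. With $D=D_{\nu_n}\cdots D_1$, Proposition III.1 then gives
\begin{equation}\label{main}
\frac1{a_n}\Bigl(\max_{b\preceq a\ {\rm in}\ C}\ln D(a,b)-b_n(C)\Bigr)\longrightarrow\cL(C),
\end{equation}
jointly for all convex $C$. By Proposition III.2 and Lemma II.1(iii), $\ln\nn{X^{(n)}}=\max_{b\preceq a}\ln D(a,b)+O_\P(1)$. This proves (i).

{\it Independence from the pattern.} The restriction of $\bar z_n$ to $[0,1]$ is independent of $(A_0,B_0)$. All three are determined at the stopping time $\tau_{m_n}+k_0$, and the time remaining until $n$ tends to infinity in probability. Apply the convergence theorem for finite irreducible Markov chains. The conditional law of $A_n$, given the past at this stopping time, is within $o_\P(1)$ of the stationary law conditioned on one cyclic class. That class depends only on $A_0$ and $n$. Hence, for $f$ bounded and continuous on the paths over $[0,1]$,
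$$\E\bigl[f(\bar z_n)\,1_{[A_n=A,\,B_0=B]}\bigr]-\E[f(Z)]\ \P[A_n=A,\,B_0=B]\longrightarrow0 .$$
The same holds for $z_n$. So the variables in (\ref{main}) are asymptotically independent of $(A_n,B_0)$.

{\it Entries.} Suppose that $(A_n,B_0)=(A,B)$. By Lemma II.1(iii), $C_{ij}$ is convex, and the pairs $b\preceq a$ with $A(i,a)=B(b,j)=1$ are exactly the pairs $b\preceq a$ in $C_{ij}$. If $h(i,j)=1$, then $C_{ij}\neq\emptyset$, and Proposition III.2 gives
$$\ln X^{(n)}(i,j)=\max_{b\preceq a\ {\rm in}\ C_{ij}}\ln D(a,b)+O_\P(1).$$

{\it Spectral radius.} On nonnegative matrices, the spectral radius is monotone, homogeneous, and invariant under cyclic permutation of factors. So, on the same event, $\ln\Lambda_n$ differs by $O_\P(1)$ from the logarithm of the spectral radius of $T=(BA)_{RR}D_{RR}$.

Put $\sigma=\sigma_{B\circ A}$. Then $T(a,b)>0$ if and only if $\sigma b\preceq a$, and $T(\sigma b,b)=(BA)(\sigma b,b)\,D(b,b)\asymp D(b,b)$. The number of lanes below a given lane is strictly increasing for $\prec$ and invariant under $\sigma$. Ordering $R$ by this number makes $T$ block triangular, and the only nonzero entries of the diagonal blocks are the $T(\sigma b,b)$. Therefore
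$$\ln\Lambda_n=\max_O\frac1{|O|}\sum_{c\in O}\ln D(c,c)+O_\P(1),$$
where $O$ runs over the cycles of $\sigma$. With (\ref{main}), this gives the limits in (ii) on the event $(A_n,B_0)=(A,B)$.

Finally, by Lemma II.1(iv), the event $[X^{(n)}]=h$ is, up to probability $o(1)$, the union over $g\in G$ of the events $(A_n,B_0)=(A\circ g,g^{-1}\circ B)$. On such an event, the sets $C_{ij}$ and the cycles $O$ are replaced by their images under $\sigma_g^{-1}$. As $b_n$ and the law of $Z$ are invariant under $G$, the joint limit law is the same for every $g$.\fdem

\head{V.2. Proof of Theorem I.2.} Assertion (ii) follows from Lemmas IV.2 and IV.1. The direct part of (i) was deduced above from (\ref{lane}).

For the converse, fix $c\in R$ and omit the argument $(c,c)$. Fix $\theta\in\R$, set $e_n(y)=e^{i\theta y/a_n}$, and define $\kappa$ by $|\E e^{i\theta Z_c(1)}|=e^{-\kappa}$. For a configuration $\omega$ of length $m$, put
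$$x_n(\omega)=n\E_\omega|e_n(\rho_m)-1|^2,\qquad y_n(\omega)=n\sum_{t=1}^m\E_\omega|e_n(\Xi_t)-1|^2,$$
$$s_n(\omega)=n\,{\rm Var}_\omega\,e_n(W_m)=n\bigl(1-|\E_\omega e_n(W_m)|^2\bigr).$$
By (H1), $y_n(\omega)=O(m)$ uniformly. We claim that, for fixed $\omega$,
\begin{equation}\label{orth}
s_n=y_n+x_n+o(1+x_n).
\end{equation}
Write $e_n(W_m)=P+V$, with $P=\prod_te_n(\Xi_t)$ and $|V|=|e_n(\rho_m)-1|$. Independence and Lemma IV.1 give $n\,{\rm Var}_\omega P=y_n+o(1)$ and $\sqrt n\,\E_\omega|P-1|\to0$. Splitting according to whether $\rho_m\le K$, as in Lemma IV.1, gives $\sqrt n\,\E_\omega|V|=o(1+\sqrt{x_n})$.

Next let $\Omega_t$ be the event that $\bar\ell(X_s)\le K$ for all $s\le m$, $s\ne t$. It is independent of $\Xi_t$. On it, $|V|=O(1/a_n)$ by Lemma IV.2 and (\ref{um}). Hence
$$n\E_\omega\bigl[|e_n(\Xi_t)-1|\,|V|\bigr]\le o(1)+\bigl(y_n\,\P_\omega(\Omega_t^c)\,x_n\bigr)^{1/2}.$$
As $K$ is arbitrary, $n\E_\omega[|P-1|\,|V|]=o(1+x_n)$. Expanding the variance of $P+V$ now proves (\ref{orth}).

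We now average over the configuration of a block. By (H1) and Lemma IV.1, $n\E|e_n(\Xi_1)-1|^2\to2\kappa$. So (\ref{kac}) gives $\E y_n(\omega_1)\to2\kappa\bar\tau$. On the other hand, (\ref{lane}) holds without (H2). Condition on $A_0$ and all the types, which determine $\nu_n$ and the $\omega_l$. Since $\P[\nu_n\ge m_n]\to1$ and $|\E_\omega e_n(W_m)|\le1-s_n(\omega)/2n$, we get
$$|\E e_n(W_n)|\le\Bigl(1-\frac{\E s_n(\omega_1)}{2n}\Bigr)^{m_n}+o(1).$$
By assumption, the left side tends to $e^{-\kappa}$. Therefore $\limsup_n\E[(s_n-y_n)(\omega_1)]\le0$.

The negative part of $(s_n-y_n)(\omega_1)$ is $O(\tau)$, and tends to $0$ pointwise by (\ref{orth}). By dominated convergence its mean tends to $0$, and so does the mean of the positive part. Using (\ref{orth}) again, $x_n(\omega)\to0$ for every $\omega$ with $\P[\omega_1=\omega]>0$.

For such an $\omega$, we have shown that $n\E_\omega[1-\cos(\theta\rho_m/a_n)]\to0$ for all $\theta$. These are the exponents of compound Poisson characteristic functions, so the convergence is uniform on $[0,1]$. Integrate in $\theta$ and use $1-u^{-1}\sin u\ge\frac17\min\{1,u^2\}$. It follows that $\rho_m$ is negligible under $\P_\omega$.

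Finally, by stationarity, any configuration of length $m_0$ occurs with positive probability after $\tau_0$. So it occurs inside some finite string of consecutive blocks with prescribed configurations. By (\ref{Q}), its loss is at most that of the string. By (\ref{asy}) and the inequality $(D_t\cdots D_1)(c,c)\ge\prod_lD_l(c,c)$, the loss of the string is at most a constant plus the sum of the losses of its blocks. It is therefore negligible, and (H2) holds.\fdem

\head{V.3. Proof of Corollary I.1.} (i) Let $p\in\Gamma$ be the given pattern. As $J\in\Gamma\circ p\circ\Gamma$, the entries of $J$ equal to $1$ also fill a product set. So any two points of $E$ are equivalent.

(ii) For $a,b\in R$, some $p\in\Gamma$ has $p(a,b)=1$. Then $g=J\circ p\circ J$ satisfies $\sigma_gb\preceq a$. Taking $a$ minimal shows that every $b$ is minimal. So the order is trivial and $G$ is transitive. If $X_1$ is allowable, then so is $J$, and by Lemma II.1(i) each $i$ satisfies $J(a,i)=1$ for some $a\in R$. Then $A(i,c)=1$ forces $\sigma_{J\circ A}c=a$. Hence $C_{ij}$ has at most one element.

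(iii) The condition is clearly sufficient. For the converse, note that the drifts are $0$ or $-\infty$. Discard the lanes of drift $-\infty$, and number the others $1,\ldots,r$. Cut $[0,1]$ into $r$ consecutive groups of $r$ intervals of equal length. Let $\cL_k$ be the last passage value over the $k$-th interval. The $\cL_k$ are independent, with the law of $r^{-2/\alpha}\cL(C)$, and $\cL(C)\le\sum_k\cL_k$ a.s. If $\cL(C)$ is strictly $\alpha$-stable, both sides have the same law, so they are a.s.\ equal.

We always have $\cL(C)\ge Z_c(1)$ a.s.\ for $c\le r$. Suppose that, for every such $c$, the inequality is strict with positive probability. Then, with positive probability, for all $c$ and in every group, the value $\cL_k$ of the $c$-th interval exceeds the increment of $Z_c$ over it. A path changes lane at most $r-1$ times, so it keeps one lane throughout some group. On that event its weight is at most $\sum_k\cL_k$ minus the least of these $r^2$ excesses. This contradicts the a.s.\ equality.

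(iv) Every limit has the stated form, once the lanes of drift $-\infty$ are discarded. Conversely, given $R$ and $Z$, let $\xi$ have the law of $Z(1)$. Take $q=|R|$, $X_1(a,b)=e^{\xi(a,b)}$ if $b\preceq a$, and $X_1(a,b)=0$ otherwise. Then $\Gamma=\{J\}$, $\Xi_1(c,c)=\xi(c,c)$, $\rho_m(c,c)=0$, and
$$\Xi_1(a,b)=\max_{b\preceq b'\preceq a'\preceq a}\xi(a',b')+O(1).$$
This maximum is a continuous homogeneous function of $\xi$ which fixes every monotone array. So (H1) holds with $a_n=n^{1/\alpha}$, and the limit has the L\'evy measure of $Z$. Being strictly stable, it is $Z$. Finally, $a_n^{-1}W_n(c,c)$ has exactly the law of $Z_c(1)$, so $b_n(c)=0$. The limit for the norm is therefore $\cL(Z,R,0)$.\fdem

\end{document}
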